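# The same-sign diboson rate and the wino mass in natural supersymmetry with an arbitrary bino mass

Claude

*Autonomous unpublished manuscript*

## Abstract

In supersymmetric models with light higgsinos, the wino mass can be extracted from the rate of same-sign diboson (SSdB) events at the high luminosity LHC (HL-LHC). The existing analysis assigns a 16% uncertainty to the branching fractions and omits binos close in mass to the wino. We obtain the tree-level SSdB fraction in closed form, through first order in $m_{W,Z,h}^2/M_2^2$, for every real bino mass.

Bino–higgsino mixing cancels between the charged and neutral winos. Coherent bino–wino mixing, which the narrow-width approximation does not describe, changes the rate by a fraction smaller than $\sin^2\theta_W$. For a heavy bino, the branching-fraction uncertainty at the published benchmark falls from 16% to 3%, and its contribution to the mass error falls from 35 GeV to 7 GeV.

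We also show that, for any bino mass, half of all wino pairs yield exactly one $W$ boson, up to a product of two small corrections (about 0.2% or less at 1.1 TeV). The $WZ+Wh$ rate therefore supplies a mass determination with a negligible branching-fraction error.

## 1 Introduction

LHC searches have pushed the limits on strongly interacting superpartners above the TeV scale. Electroweak naturalness tolerates this, provided that the higgsino mass $|\mu|$ stays below about 350 GeV [1]. Heavy winos then decay to nearly invisible higgsinos together with a $W$, $Z$ or $h$, in the approximate ratio 2:1:1. About one in eight charged-plus-neutral wino pairs gives two $W$ bosons of equal charge, a signature with very little background [2].

Baer, Gainer, Barger, Savoy, Sengupta and Tata [3] proposed measuring the wino mass by counting these events. They found a precision better than 10% up to their discovery limit of 860 GeV. They expected the leading systematic error to be the squared wino branching fraction, which they bounded at 16% by a numerical scan. The scan excluded quasi-degenerate binos. That exclusion matters, since the method is now proposed as a way to distinguish patterns of gaugino masses [4], including the compressed patterns of mirage mediation [5].

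Hadronic searches have since reached wino masses of about 1 TeV [6]. A combination of eight diboson channels gives a projected HL-LHC discovery reach of 1.1 TeV [7], calculated with unified gaugino masses. A prediction is thus needed for all diboson channels and all bino masses.

The exact two-body widths have long been known [8], and the 2:1:1 pattern follows from Goldstone boson equivalence [3, 9, 10]. Jung [10] also showed that the equality of the $Z$ and $h$ rates survives at $M_1\simeq M_2$. The formalism for overlapping unstable states is standard [11, 12] and has been applied to neutralino oscillations [13]. We use these tools below.

Our main result is that the SSdB fraction of charged-plus-neutral wino pairs is

$$
B_{SS}=\frac18\,(1+\delta_0+\epsilon),\qquad
\epsilon=-\frac{2\sin^2\theta_W\,D\,\Delta}{\Delta^2+\bar\Gamma^2+D^2}. \tag{1}
$$

Here $\bar\Gamma$ is the mean of the wino and bino widths, and

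$$
D=\frac{m_Z^2(M_2+\mu\sin2\beta)}{M_2^2-\mu^2},\qquad
\Delta=M_2-M_1+D\cos2\theta_W . \tag{2}
$$

The term $\delta_0$, given in Eq. (14), does not depend on $M_1$. It reduces to $(3m_W^2+m_h^2)/M_2^2$ for small $\mu$ and large $\tan\beta$. To our knowledge, Eq. (1), the bound on $\epsilon$ and the single-$W$ sum rule are new.

We calculate the branching fractions away from degeneracy in Sec. 2 and treat the quasi-degenerate bino in Sec. 3. Section 4 gives the rates of the other diboson channels, and Sec. 5 applies the results to the wino mass. We conclude in Sec. 6. All numbers come from the formulae below or from the cited papers; no simulation is used.

## 2 Evaluation of the wino branching fractions

### 2.1 Couplings and the leading decay pattern

We work at tree level. We assume that $h$ is Standard Model-like, that decays to sfermions and heavy Higgs bosons are closed, and that $M_2-|\mu|\gg m_h$. Parameters are real except in Sec. 3.1. A wino decay is classified by the boson emitted in its first step, whichever lighter fermion accompanies it.

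Momenta in this section are in units of $M_2>0$. We define

$$
r=\frac{\mu}{M_2},\quad m=\frac{M_1}{M_2},\quad x_i=\frac{m_i^2}{M_2^2},\quad
\rho=r\sin2\beta,\quad d=1-r^2,\quad N=1+r^2+2\rho ,
$$

and $t=\tan\theta_W$. The symbol $x$ denotes any of $x_{W,Z,h}$.

The higgsinos form a Dirac doublet $\Psi$ of mass $\mu$. They couple to the Majorana winos $\lambda^{1,2,3}$ and the bino $\lambda^B$ through

$$
\mathcal L=-\frac{g}{\sqrt2}\sum_a\bar\lambda^aH^\dagger T_a(\sin\beta\,P_L+\cos\beta\,P_R)\Psi+\text{h.c.},
\qquad T_{1,2,3}=\tau^{1,2,3},\quad T_B=t. \tag{3}
$$

Write $H=(v+h/\sqrt2)\,n_h+\sum_kG^kn_k/\sqrt2$, with $n_h=(0,1)^T$ and $n_k=i\tau^kn_h$. The Goldstone bosons $G^{1,2}$ represent $W^\pm$, and $G^3$ represents $Z$. The quantity $\tau_n=n^\dagger\tau^3n$ equals $+1$ for $G^{1,2}$ and $-1$ for $G^3$ and $h$.

Consider a higgsino of momentum $k$ exchanged between scalar insertions along $n$ and $n'$. Adding the two directions of fermion flow gives the gaugino matrix

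$$
\Pi^{ab}_{nn'}(k)=\mathrm{Re}\,z^{ab}_{nn'}\;\mathcal A(k)+i\,\mathrm{Im}\,z^{ab}_{nn'}\;\mathcal B(k),
\qquad z^{ab}_{nn'}=n^\dagger T_aT_bn', \tag{4}
$$

$$
\mathcal A(k)=\frac{\not k+\rho}{k^2-r^2},\qquad
\mathcal B(k)=-\cos2\beta\,\frac{\not k\gamma_5}{k^2-r^2}.
$$

In particular, the gaugino self-energy induced by electroweak breaking is $x_W\Pi_{hh}$.

Let $p$ and $q$ be the parent and daughter fermion momenta. Put $u=q^2$ and $\langle F\rangle=\frac12\mathrm{Tr}[(\not p+1)F]$. For a massless boson, $\langle1\rangle=2$, $\langle\not q\rangle=1+u$, and the phase-space factor is $1-u$.

Since $\Pi^{aa}_{nn}=\mathcal A$ for each wino and each $n$, all four channels have the same leading width:

$$
\Gamma_n=\frac{g^2M_2}{64\pi}\,\mathop{\rm Res}_{u=r^2}\big[(1-u)\langle\mathcal A(q)\rangle\big]
=\frac{g^2M_2}{64\pi}\,dN. \tag{5}
$$

Let $c_n$ be the relative correction to $\Gamma_n$. We write the total $W$ branching fractions of the charged and neutral winos as $\frac12(1+\delta_C)$ and $\frac12(1+\delta_N)$. To first order,

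$$
\delta_{C,N}=\tfrac14\,(c_{G^1}+c_{G^2}-c_{G^3}-c_h). \tag{6}
$$

Corrections common to all channels cancel in Eq. (6).

### 2.2 Boson mass corrections

For a daughter of mass $m_j$, with $u=m_j^2$, the exact widths [8] in units of the parent mass are

$$
\begin{aligned}
32\pi\Gamma_h&=\lambda^{1/2}(1,u,x)\,\big[S(1+u-x)+4m_jR\big],\\
32\pi\Gamma_V&=\lambda^{1/2}(1,u,x)\,\big\{S_V\big[(1-u)^2/x+1+u-2x\big]-12m_jR_V\big\}.
\end{aligned} \tag{7}
$$

Here $\lambda$ is the Källén function. The scalar couplings $y_{L,R}$ enter through $S=|y_L|^2+|y_R|^2$ and $R=\mathrm{Re}\,y_Ly_R^*$. The quantities $S_V$ and $R_V$ are formed in the same way from the vector couplings.

The Ward identity expresses the vector couplings through the Goldstone couplings as $g_{L,R}=\sqrt x\,(y_{R,L}+m_jy_{L,R})/(1-u)$. Hence

$$
S_V=x\,\frac{(1+u)S+4m_jR}{(1-u)^2},\qquad R_V=x\,\frac{(1+u)R+m_jS}{(1-u)^2}.
$$

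By Eq. (4), the sum over degenerate higgsinos has $\sum 2m_jR=\rho\sum S$ at leading order. Expanding Eq. (7) at fixed Goldstone couplings gives the contributions $K_Vx_V$ and $K_hx_h$ to $c_n$, where

$$
K_V=-\frac{6\,[2r^2+\rho(1+r^2)]}{d^2N},\qquad K_h=-\frac{1+r^2}{d^2}-\frac1N . \tag{8}
$$

Both $4\delta_C$ and $4\delta_N$ therefore contain $K\equiv K_V(2x_W-x_Z)-K_hx_h$.

### 2.3 Mixing corrections

In the remaining terms of order $x$ we may take the bosons to be massless. The sum over daughter fermions is then the sum of residues in $u$ of $(1-u)$ times the forward scattering amplitude.

We write this sum as a contour integral around $u=r^2$ and, if $|m|<1$, around $u=m^2$. Expanding in $v$ under the integral remains valid when the bino and higgsino poles merge. Large bino–higgsino mixing is therefore allowed.

Two insertions of $v$ can be placed on the fermion line in six ways. Four of them combine into

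$$
x_W\sum_b\mathcal T^{ab}\,\frac{\not q+m_b}{u-m_b^2}\,\overline{\mathcal T^{ab}},\qquad
\mathcal T=\Pi_{hn}(p)+\Pi_{nh}(q). \tag{9}
$$

Here $a$ is the parent, and $m_b$ equals 1 for an intermediate wino and $m$ for the bino. The other two placements correct the parent leg.

Let $e^{abc}$ be the antisymmetric symbol. For wino indices $a,b$ the Pauli algebra gives

$$
\begin{aligned}
z^{ab}_{hh}&=\delta^{ab}-ie^{ab3}, & z^{aB}_{hh}&=-t\,\delta^{a3},\\
z^{ab}_{hk}&=-e^{abk}+i(\delta^{ak}\delta^{b3}-\delta^{a3}\delta^{bk}-\delta^{ab}\delta^{k3}), & z^{aB}_{hk}&=t\,(e^{ak3}+i\delta^{ak}),
\end{aligned}
$$

and $z^{ab}_{n'n}=(z^{ba}_{nn'})^*$. Table 1 lists the resulting entries of $\mathcal T$.

| parent | $h$ | $G^3$ | $G^1$ | $G^2$ |
|---|---|---|---|---|
| $\lambda^3$ | $\mathcal A_+,\ t\mathcal A_+$ | $\mathcal B_-,\ t\mathcal B_-$ | $\mathcal A_-,\ \mathcal B_+$ | $\mathcal A_-,\ \mathcal B_+$ |
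| $\lambda^1$ | $\mathcal A_+,\ \mathcal B_+$ | $\mathcal A_-,\ \mathcal B_-$ | $\mathcal B_+,\ t\mathcal B_-$ | $\mathcal A_-,\ t\mathcal A_+$ |

*Table 1: Nonzero entries of $\mathcal T$ up to phases, with $\mathcal A_\pm=\mathcal A(q)\pm\mathcal A(p)$ and $\mathcal B_\pm=\mathcal B(q)\pm\mathcal B(p)$. The two entries in a cell have different intermediate gauginos. Those containing $t$ have an intermediate bino. The $\lambda^2$ row is the $\lambda^1$ row with $G^1\leftrightarrow G^2$.*

The charged wino width is the average over $\lambda^1$ and $\lambda^2$. An entry $\mathcal A_\pm$ contributes $x_Wa_\pm(m_b)$ to $c_n$, where

$$
a_\pm(m_b)=\frac1{dN}\sum{\rm Res}\;\frac{1-u}{u-m_b^2}
\Big\{(\alpha^2u+\gamma^2)(1+u+2m_b)+2\alpha\gamma\,[m_b(1+u)+2u]\Big\}. \tag{10}
$$

In this expression $\alpha=1/(u-r^2)$ and $\gamma=\rho\alpha\pm(1+\rho)/d$, and the braces are $\langle(\not q+m_b)(\alpha\not q+\gamma)^2\rangle$.

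An entry $\mathcal B_\pm$ contributes $x_Wb_\pm(m_b)$. Anticommuting $\gamma_5$ shows that $b_\pm$ is $\cos^22\beta$ times Eq. (10), with $\rho\to0$ and $m_b\to-m_b$ inside the braces. For an intermediate wino the residues are

$$
\begin{aligned}
a_\pm(1)&=-\frac{1}{dN}\Big[3+2r^2+6\rho+\rho^2\pm\frac{2(1+\rho)(1+3r^2+3\rho+\rho r^2)}{d}\Big],\\
b_\pm(1)&=\frac{\cos^22\beta}{dN}\,(1-2r^2\pm2).
\end{aligned} \tag{11}
$$

On the parent leg, the diagonal part of $\Pi_{hh}(p)$ affects all channels equally. Two off-diagonal terms remain.

* For the charged wino, $-ie^{ab3}\mathcal B(p)$ multiplies the spinor by $1\mp x_W\cos2\beta\,\gamma_5/2d$ for the two charges. This interferes with the term $ie^{ab3}\tau_n\mathcal B(q)$ of $\Pi_{nn}$. It adds $-\tau_nx_WL$ to $c_n$, with $L=\cos^22\beta\,(1+r^2)/dN$.
* The neutral wino acquires a bino amplitude $-tx_W(1+\rho)/[d(1-m)]$. This interferes through $\Pi^{3B}_{nn}=t\tau_n\mathcal A(q)$ and adds $\tau_n\epsilon_0$ to $c_n$, with

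$$
\epsilon_0=-\frac{2t^2x_W(1+\rho)}{d\,(1-m)}=-\frac{2\sin^2\theta_W\,D}{M_2-M_1}. \tag{12}
$$

### 2.4 The same-sign fraction

Put $Y=a_+(m)+b_-(m)$, and let $a_\pm$ and $b_\pm$ without arguments denote Eq. (11). Equation (6) becomes

$$
\begin{aligned}
4\delta_C&=K+x_W\,[-a_+-b_--4L+t^2Y],\\
4\delta_N&=K+x_W\,[2a_-+2b_+-a_+-b_--t^2Y]+4\epsilon_0 .
\end{aligned} \tag{13}
$$

The neutral wino gives $W^+$ and $W^-$ equally often, so $8B_{SS}=(1+\delta_C)(1+\delta_N)$. The function $Y$ carries all the dependence on bino–higgsino mixing, and **it cancels in $\delta_C+\delta_N$**. We obtain $8B_{SS}=1+\delta_0+\epsilon_0+O(x^2)$, where

$$
\begin{aligned}
\delta_0={}&x_W\Big[\frac{2(1+\rho)(1+3r^2+3\rho+\rho r^2)}{d^2N}+\frac{\cos^22\beta}{N}\Big]\\
&-3(2x_W-x_Z)\,\frac{2r^2+\rho(1+r^2)}{d^2N}
+\frac{x_h}{2}\Big[\frac{1+r^2}{d^2}+\frac1N\Big].
\end{aligned} \tag{14}
$$

If the bino lies between the higgsinos and the wino, well separated from both, some winos decay to it. The residue at $u=m^2$ gives the same branching fraction for the charged and neutral winos:

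$$
f=\frac{t^2x_W(1-m^2)}{4dN}\Big\{(1+m)^2\Big[\frac{m+\rho}{m^2-r^2}+\frac{1+\rho}{d}\Big]^2
+\cos^22\beta\,(1-m)^2\Big[\frac{m}{m^2-r^2}+\frac1d\Big]^2\Big\}. \tag{15}
$$

To count only direct decays to higgsinos, subtract $2f$ from $8B_{SS}$. For a bino heavier than the wino, $f=0$.

### 2.5 Checks in solvable limits

For $M_1\to\infty$ the mass matrices can be diagonalized exactly in two limits. We quote couplings relative to their unmixed values. For numerical work we use $m_W=80.4$ GeV, $m_Z=91.2$ GeV, $m_h=125$ GeV, $\sin^2\theta_W=0.223$ and $g^2+g'^2=0.549$.

**$\mu=0$ and $\tan\beta\to\infty$.** Define $\tan\theta=\sqrt2m_W/M_2$ and $\tan2\phi=2m_W/M_2$. The charged wino has coupling $\cos\theta\cos\phi+\sin\theta\sin\phi/\sqrt2$ to the charged Goldstone boson, and $\cos\theta$ to $G^3$ and $h$. The corresponding neutral wino couplings are $\cos\theta\cos\phi+\sqrt2\sin\theta\sin\phi$ and $\cos2\phi$. The neutral daughter has mass eigenvalue $-m_W\tan\phi$.

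Expanding the widths gives $\delta_C=(x_W+x_h)/2$ and $\delta_N=(5x_W+x_h)/2$, in agreement with Eq. (13). At $M_2=700$ GeV the unexpanded widths give $8B_{SS}=1.071$, within 0.001 of $1+\delta_0$.

**$\tan\beta=1$.** The higgsinos split into a custodial singlet and a triplet. The triplet mixes with the winos through $\tan2\theta=2m_W/(M_2-\mu)$. The Goldstone couplings are 1 for the triplet and $\cos\theta$ for the singlet, and the $h$ coupling is $\cos2\theta$.

The mixing contribution to $\delta_0$ is then $2\theta^2=2x_W/(1-r)^2$, which agrees with the first line of Eq. (14). At $M_2=690$ GeV and $\mu=300$ GeV the exact result is 1.097, against 1.103 from Eq. (14).

## 3 Winos with a quasi-degenerate bino

### 3.1 A bound on the interference

Equation (12) diverges at $M_1=M_2$. Diagonalizing the neutralino mass matrix is not enough to repair it, because the minimum level splitting is comparable to the widths.

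Label the wino by 2 and the bino by 1. Near degeneracy their propagator is $(E-\mathcal H)^{-1}$, where $E$ is the invariant mass and

$$
\mathcal H=\begin{pmatrix}E_2-i\Gamma_2/2&\kappa\\ \kappa^*&E_1-i\Gamma_1/2\end{pmatrix}. \tag{16}
$$

Rotational invariance makes $\mathcal H$ independent of spin. At leading order $SU(2)$ forbids an off-diagonal total width; in Eq. (4) this is the statement $\sum_n\tau_n=0$. In this subsection we allow arbitrary CP phases.

Production through $W^*$ creates a pure wino, $\psi_0=(1,0)^T$, with an amplitude that varies slowly across the resonances. Integrating over $E$ and using Parseval's theorem gives the branching fraction into channel $j$:

$$
B_j=\mathrm{Tr}(\Gamma^jX),\qquad
X=\int_0^\infty ds\;e^{-i\mathcal Hs}\psi_0\psi_0^\dagger e^{i\mathcal H^\dagger s}.
$$

Here $\Gamma^j$ is the positive semidefinite matrix of partial widths.

Integrating the $s$ derivative of the integrand gives $i(\mathcal HX-X\mathcal H^\dagger)=\psi_0\psi_0^\dagger$. With $\Delta=E_2-E_1$ and $\bar\Gamma=(\Gamma_1+\Gamma_2)/2$, its components are

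$$
(\Delta-i\bar\Gamma)X_{21}=\kappa(X_{22}-X_{11}),\qquad
\Gamma_1X_{11}=2\,\mathrm{Im}(\kappa^*X_{21}),\qquad
\Gamma_1X_{11}+\Gamma_2X_{22}=1. \tag{17}
$$

Define $w=\Gamma_1/(\Gamma_1+\Gamma_2)$ and $P=\Gamma_1X_{11}$. The last equation gives $X_{22}-X_{11}=(1-P/w)/\Gamma_2$. The first two give $|X_{21}|^2=P(X_{22}-X_{11})/2\bar\Gamma$. Therefore

$$
4\Gamma_1\Gamma_2|X_{21}|^2=4P(w-P)\le w^2. \tag{18}
$$

For each $j=W^+,W^-,Z,h$, the diagonal entries of $\Gamma^j$ are $\Gamma_2/4$ and $\Gamma_1/4$. This follows from $T_a^2\propto1$ and, for the two $W$ charges, from CPT at tree level. Positivity then implies $|\Gamma^j_{12}|\le\sqrt{\Gamma_1\Gamma_2}/4$. Using Eq. (18), we find

$$
|4B_j-1|\le\frac{\Gamma_1}{\Gamma_1+\Gamma_2}. \tag{19}
$$

This leading-order bound holds for every mixing strength and mass splitting.

With phases, $\Gamma_1/\Gamma_2=t^2N_1/N_2$, where $N_i=1+|r|^2+2|\rho|\cos\arg(\mu M_i)$. The right side of Eq. (19) equals $\sin^2\theta_W$ when $M_1$ and $M_2$ have equal phases. It tends to the same value for arbitrary phases as $\tan\beta\to\infty$.

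### 3.2 The line shape

For real $M_1\simeq M_2$, the self-energy $x_W\Pi_{hh}$ and Eq. (5) give

$$
E_2=M_2+D\cos^2\theta_W,\qquad E_1=M_1+D\sin^2\theta_W,\qquad \kappa=-D\sin\theta_W\cos\theta_W,
$$

$$
w=\sin^2\theta_W,\qquad \bar\Gamma=\frac{g^2+g'^2}{32\pi}\,M_2\,dN .
$$

The solution of Eq. (17) is

$$
X_{21}=\frac{\kappa\,(\Delta+i\bar\Gamma)}{\Gamma_2\,(\Delta^2+\bar\Gamma^2+D^2)}.
$$

In channel $n$ the bino decay amplitude is $t\tau_n$ times the wino amplitude. The rate is thus multiplied by $1+\tau_n\epsilon$, with $\epsilon=2t\,\Gamma_2\,\mathrm{Re}X_{21}$. This is the expression in Eq. (1).

As $M_1$ varies, the extrema occur at $\Delta=\pm\sqrt{D^2+\bar\Gamma^2}$, and

$$
\max|\epsilon|=\sin^2\theta_W\,\frac{D}{\sqrt{D^2+\bar\Gamma^2}}<\sin^2\theta_W . \tag{20}
$$

A slightly heavier bino enhances the SSdB rate, and a slightly lighter one reduces it.

For $|\Delta|\gg D,\bar\Gamma$, $\epsilon$ reduces to $\epsilon_0$, whose dependence on $M_1$ is exact at first order in $x$. Equation (1) therefore matches both regions. Equation (12) has no pole at $M_1=-M_2$, where CP conservation prevents the two states from mixing.

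To estimate the remainder, let $\eta=D/\sqrt{\Delta^2+\bar\Gamma^2+D^2}$ measure the bino amplitude, and count $\bar\Gamma/M_2$ as $O(x)$. The two-state treatment omits relative $O(x)$ corrections to terms of size $\eta$. It also omits relative $O(\Delta/M_2)$ corrections to terms of size $\eta^2$. The remainder in Eq. (1) is thus $O(x^2+x\eta)$.

| $M_2$ (GeV) | $\mu$ (GeV) | $\delta_0$ | $D$ (GeV) | $\bar\Gamma$ (GeV) | $\max\lvert\epsilon\rvert$ |
|---|---|---|---|---|---|
| 690 | 150 | 0.076 | 13.2 | 4.1 | 0.21 |
| 690 | −150 | 0.078 | 12.1 | 3.4 | 0.21 |
| 690 | 300 | 0.096 | 16.1 | 4.2 | 0.22 |
| 690 | −300 | 0.095 | 13.6 | 3.1 | 0.22 |
| 1100 | 150 | 0.029 | 7.9 | 6.3 | 0.17 |
| 1100 | 300 | 0.031 | 8.6 | 6.6 | 0.18 |

*Table 2: Parameters of Eq. (1) for $\tan\beta=10$.*

The effect has long tails. For the first row of Table 2, $|\epsilon|$ stays above 5% out to $|\Delta|\simeq120$ GeV.

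Adding the two mass eigenstates incoherently, as the narrow-width approximation does, amounts to setting $\bar\Gamma=0$. At $M_2=1.1$ TeV, $\mu=150$ GeV and $\Delta=-D$, this gives $\epsilon=0.22$ in place of the correct 0.17.

## 4 Diboson event characteristics

Keeping only the resonant correction, charged-plus-neutral wino pairs populate the diboson channels as follows.

| $W^\pm W^\pm$ | $W^+W^-$ | $WZ$ | $Wh$ | $ZZ$ | $Zh$ | $hh$ |
|---|---|---|---|---|---|---|
| $\frac{1+\epsilon}8$ | $\frac{1+\epsilon}8$ | $\frac14$ | $\frac14$ | $\frac{1-\epsilon}{16}$ | $\frac{1-\epsilon}8$ | $\frac{1-\epsilon}{16}$ |

Chargino pairs are unaffected by $\epsilon$. For real parameters the mixing rescales each decay topology without changing its shape at this order. The yield of any selection therefore changes by at most the fraction $|\epsilon|$, and the SSdB charge asymmetry does not change.

If $W$ and $Z$ are combined into $V$, the $VV$ and $Vh$ fractions are $\frac9{16}(1+\epsilon/3)$ and $\frac38(1-\epsilon/3)$. These rates, on which the hadronic channels of Refs. [6, 7] depend, move by at most 6% at 1.1 TeV.

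The $WZ$ and $Wh$ fractions are independent of $\epsilon$. Their sum is protected against the corrections of Sec. 2 as well. The probability that exactly one of the two bosons is a $W$ is

$$
B_{1W}=\tfrac14(1+\delta_C)(1-\delta_N)+\tfrac14(1-\delta_C)(1+\delta_N)=\tfrac12\,(1-\delta_C\delta_N). \tag{21}
$$

For chargino pairs it is $\frac12(1-\delta_C^2)$. The first-order terms cancel in both cases, and $\delta_C$ has no resonance.

To see the size of what remains, take small $\mu$ and large $\tan\beta$. Equations (10) and (13) give

$$
\delta_C=\frac{x_W+x_h}{2}+\frac{t^2x_W}{4}\,Y,\qquad
Y=\begin{cases}2-2m^2(1+m)^2,&|m|<1,\\ -(2+4m)/m^2,&|m|>1.\end{cases} \tag{22}
$$

Thus $-6\le Y\le2$ for every bino mass. At 1.1 TeV we have $|\delta_C|\lesssim0.01$ and $|\delta_N|\lesssim0.2$. Hence **the $WZ+Wh$ cross section equals half the wino pair cross section to about 0.2% or better**. At 690 GeV the corresponding figure is 0.7%.

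The cancellation of $\epsilon$ also survives cuts on transverse variables at Born level. The two $WZ$ topologies have weights $1\pm\epsilon$ and differ in which wino emits the $W$. Once $W$ charges are summed, the neutral wino decays isotropically in both, by Eq. (4). They can then differ only through the polarization of the charged wino.

For vector-current production, that polarization term is proportional to $s\cdot(p_q-p_{\bar q})$, where $s$ is the spin vector. It is odd under interchange of the beams in the partonic frame. It therefore drops out for cuts on transverse momenta and azimuthal separations. The same argument applies to $Wh$. Rapidity cuts can leave a residual, equal to $\epsilon$ times the acceptance asymmetry of the two topologies, which we have not calculated.

## 5 Measurement of the wino mass

To compare with Ref. [3], we use its 690 GeV benchmark, although current searches have passed that mass. With 3 ab$^{-1}$ that analysis expects $63\pm8$ events. This is a 16% measurement of the signal and corresponds to $\pm35$ GeV, so the accepted rate falls locally as $M_2^{-3.2}$. As in Ref. [3], we treat the acceptance as known.

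**Heavy bino.** Take $|M_1|\ge1.5M_2$, $\tan\beta\ge10$ and the range $|\mu|=150$–300 GeV scanned in Ref. [3]. Then $\delta_0$ runs from 0.076 to 0.096, and $\epsilon$ from $-0.004$ to $0.021$. This gives

$$
8B_{SS}=1.095\pm0.023. \tag{23}
$$

Adding the larger truncation error found in Sec. 2.5 leaves a relative uncertainty below 3%. Table 3 shows the effect on the mass.

| contribution to the mass error | inputs of Ref. [3] | with Eq. (23) |
|---|---|---|
| statistics | 35 GeV | 35 GeV |
| branching fractions | 35 GeV | 7 GeV |
| sum in quadrature | 49 GeV | 36 GeV |
| including a 10% cross section error | 54 GeV | 42 GeV |

*Table 3: Wino mass errors at the benchmark of Ref. [3], for a heavy bino.*

In this regime a dedicated scan of the exact widths would give the same numbers. Equation (14) shows why the spread is small and that it falls as $1/M_2^2$.

**Light bino.** For $M_1=M_2/2$, $\mu=150$ GeV and $\tan\beta=10$, we find $\epsilon=-0.017$ and $f=0.024$. Then $8B_{SS}=1.06$, or 1.01 if only direct decays are counted. The roughly 5% of pairs that cascade through the bino have a different acceptance, which requires simulation.

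**Quasi-degenerate bino.** Reference [3] makes no estimate here. Equation (20) limits the change in the rate to about $\pm20\%$. If the bino is ignored, the extracted mass can be too low by about 40 GeV or too high by about 50 GeV. The bias is thus at most about 7%, but it can exceed the statistical error.

**Single-$W$ channels.** Equation (21) removes this bias. If the $WZ$ and $Wh$ yields are separately corrected for efficiency and then added, the result is half the wino pair cross section. At 1.1 TeV the residual 0.2% corresponds to less than 1 GeV in the mass, for a slope at least as steep as the benchmark value. We have not estimated the statistical error in these channels.

These results concern tree-level branching fractions, as does the 16% estimate they replace. They do not include loop corrections, uncertainties in the production cross section, or the dependence of the acceptance on $\mu$ and $\tan\beta$. Those effects must be assessed in any rate-based measurement. We also do not extend the discovery reach of Ref. [7].

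## 6 Conclusions

We have obtained the SSdB fraction from wino pair production for every real bino mass. The cancellation of bino–higgsino mixing leaves a small calculable term $\delta_0$ and a resonant term $\epsilon$. The resonant term is bounded by $\sin^2\theta_W$, and Eq. (19) extends the bound to arbitrary CP phases.

For a heavy bino, the branching-fraction error on the wino mass at the published benchmark drops by a factor of five, well below the statistical error. For a quasi-degenerate bino, which earlier analyses left out, the SSdB method has a bias of at most about 7%.

The $WZ+Wh$ rate is free of first-order branching-fraction corrections for all bino masses. It is therefore the natural quantity from which to extract the wino mass, should a signal appear in the range still open to the HL-LHC.

## References

[1] H. Baer, V. Barger, P. Huang, A. Mustafayev and X. Tata, Phys. Rev. Lett. **109** (2012) 161802.

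[2] H. Baer, V. Barger, P. Huang, D. Mickelson, A. Mustafayev, W. Sreethawong and X. Tata, Phys. Rev. Lett. **110** (2013) 151801, arXiv:1302.5816.

[3] H. Baer, V. Barger, J. S. Gainer, M. Savoy, D. Sengupta and X. Tata, arXiv:1710.09103.

[4] H. Baer, V. Barger and K. Zhang, arXiv:2408.02048.

[5] H. Baer, V. Barger, H. Serce and X. Tata, Phys. Rev. D **94** (2016) 115017, arXiv:1610.06205.

[6] ATLAS Collaboration, arXiv:2108.07586.

[7] H. Baer, V. Barger, X. Tata and K. Zhang, arXiv:2310.10829.

[8] J. F. Gunion and H. E. Haber, Phys. Rev. D **37** (1988) 2515.

[9] T. Han, S. Padhi and S. Su, arXiv:1309.5966.

[10] S. Jung, arXiv:1404.2691.

[11] A. Pilaftsis, Nucl. Phys. B **504** (1997) 61, hep-ph/9702393.

[12] D. Boyanovsky, arXiv:1409.4265.

[13] Y. Grossman, B. Shakya and Y. Tsai, arXiv:1211.3121.
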